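\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\PR}{\Pi_R^\perp}
\newcommand{\ur}{\vec u^{\,\mathrm{reg}}}
\newcommand{\ud}{\vec u^{\,\mathrm{deg}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact formula for the exterior energy of linear waves\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the energy that a free wave radiates into the region $|x|>R+|t|$, for every dimension $d\ge2$, every $R\ge0$ and all finite-energy data. It is the squared distance from an explicit transform of the data to the space of weakly non-radiative data. In even dimensions this gives two-sided channel of energy estimates with sharp constants, for both components of the data and without radial symmetry, as well as the optimal logarithmic loss. The formula also holds with inverse-square potentials, and a two-sided estimate persists under short-range perturbations.
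\end{abstract}

\section{Introduction}

\subsection{Background and topics}

Much of the theory of large solutions to the energy critical equation $\partial_t^2u-\Delta u=|u|^{4/(d-2)}u$ rests on lower bounds for the energy that a linear wave sends outside a light cone. Examples are the proofs of radial soliton resolution by Duyckaerts-Kenig-Merle \cite{DKModd} in odd dimensions and by Duyckaerts-Kenig-Martel-Merle \cite{DKMM} in dimension $4$. These linear bounds are our topic. We write $u=\mathbf S_L\vec u$ for the free wave with data $\vec u=(u_0,u_1)\in\dot H^1\times L^2(\Rm^d)$, and $\|\vec u\|$ for the energy norm.

\paragraph{Radiation field} A free wave has two radiation profiles $G_\pm\in L^2(\Rm\times\Sp)$, determined by
\begin{equation}\label{profile}
r^{\frac{d-1}2}(u_t,\nabla u)(r\theta,t)-G_\pm(r\mp t,\theta)\,(1,\mp\theta)\to0\quad\hbox{in }L^2(dr\,d\theta),\quad t\to\pm\infty;
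\end{equation}
see Friedlander \cite{Fr} and Duyckaerts-Kenig-Merle \cite{DKMrad}. The main theorem of Li-Shen-Wei \cite{LSW} relates them in even dimensions through the Hilbert transform in $s$:
\begin{equation}\label{LSWformula}
G_+(s,\theta)=(-1)^{d/2}(\mathcal HG_-)(-s,-\theta).
\end{equation}

\paragraph{Channel of energy} For $R\ge0$ the exterior energy is
\begin{equation}\label{ER}
E_R(\vec u)=\sum_\pm\lim_{t\to\pm\infty}\int_{|x|>R+|t|}|\nabla_{t,x}u|^2dx=2\sum_\pm\int_R^\infty\!\!\int_{\Sp}|G_\pm|^2\,d\theta\,ds.
\end{equation}
Let $P(R)=\{\vec u:E_R(\vec u)=0\}$ be the space of weakly non-radiative data, and let $\PR$ be the orthogonal projection onto its complement. In odd dimensions
\begin{equation}\label{odd}
E_R(\vec u)=\|\PR\vec u\|^2 .
\end{equation}
This is due to C\^ote-Laurent \cite{CL} and Li-Shen-Wei \cite{LSW}, after the case $R=0$ in \cite{DKMnr} and the radial case in \cite{KLLS}. In even dimensions the known results are partial.
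\begin{itemize}
\item C\^ote-Kenig-Schlag \cite{CKS} showed that $E_0(\vec u)\gtrsim\|\vec u\|^2$ is false. It holds for one half of the radial data: $(u_0,0)$ if $d\equiv0\bmod4$, and $(0,u_1)$ if $d\equiv2\bmod4$. Delort \cite{De} and C\^ote-Laurent \cite{CL} extended their formula for $E_0$ to non-radial data.
\item For $R>0$, the bound $E_R(\vec u)\gtrsim\|\PR\vec u\|^2$ was proved for the same half of the radial data, in \cite{DKMM} for $d=4,6$ and in \cite{LSW} for all even $d$.
\item The space $P(R)$ was described in \cite{LSW} for radial data and by Li-Shen-Wang-Wei \cite{LSWW} in general.
\item For the other half of the radial data, Collot-Duyckaerts-Kenig-Merle \cite{CDKM} ($d=6,8$) and Contreras Hip \cite{CH} ($d\ge8$) proved lower bounds with a logarithmic loss, for the equation linearized at the ground state. The loss comes from a resonance, a non-radiative solution that just fails to have finite energy.
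\end{itemize}
We find the identity that replaces \eqref{odd} for all $d$, all $R\ge0$ and all data, and we deduce the optimal inequalities from it.

\subsection{Main idea}

The map from the data to the restrictions of $G_\pm$ to $s>0$ commutes with dilations. In each spherical harmonic it is therefore a Fourier multiplier in $y=\ln r$, and its symbol turns out to be a quotient of Gamma functions. For $R=0$ only the modulus of the symbol matters, and for free waves this modulus is implicit in \cite{CKS,CL,De}. For $R>0$ we use the classical inner-outer factorization \cite{Ga} of the symbol.
\begin{itemize}
\item[(a)] The inner factor is a finite Blaschke product. It is unitary, and it turns $\PR$ into a sharp cut-off.
\item[(b)] The outer factor carries all the loss or gain of energy. For free waves it is $1$ in odd dimensions, and one of two fixed functions in even dimensions.
\end{itemize}
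As a result, no constant depends on $R$, on $d$ or on the degree of the harmonic.

\subsection{Main results}

The method applies to the scale-invariant equation
\begin{equation}\label{eq}
\partial_t^2u-\Delta u+|x|^{-2}a(x/|x|)\,u=0,\qquad x\in\Rm^d,\ d\ge2 .
\end{equation}
Put $\kappa=d/2-1$. We assume that either $a=0$, or $a$ is smooth and real and $-\Delta_{\Sp}+a+\kappa^2$ is strictly positive. In the second case we use the Friedrichs extension. Let $\Phi_k$ be a real orthonormal basis of eigenfunctions of $-\Delta_{\Sp}+a+\kappa^2$, with eigenvalues $\nu_k^2$, $\nu_k\ge0$. If $a=0$, then $\Phi_k$ is a spherical harmonic of some degree $\ell$ and $\nu_k=\ell+\kappa$.

The energy space $\E$ is the completion of $C_0^\infty(\Rm^d\setminus\{0\})^2$ for
\[
\|\vec u\|^2=\int\left(|\nabla u_0|^2+a|x|^{-2}|u_0|^2+|u_1|^2\right)dx.
\]
For $a=0$ it is $\dot H^1\times L^2$, with $u_0$ taken modulo constants if $d=2$. We define $E_R$, $P(R)$ and $\PR$ as above. Let $u_{j,k}(r)$ and $G_{\pm,k}(s)$ be the coefficients of $u_j$ and $G_\pm$ in the basis $\Phi_k$, and set
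\[
\phi_{j,k}(y)=e^{(\kappa+j)y}u_{j,k}(e^y),\qquad F_{0,k}=\phi_{0,k}'-\nu_k\phi_{0,k},\qquad F_{1,k}=\phi_{1,k}.
\]
We call the functions $F_\alpha$, $\alpha=(j,k)$, the \emph{components} of $\vec u$. Polar coordinates and integration by parts give
\begin{equation}\label{norm}
\|\vec u\|^2=\sum_k\int_\Rm\left(|\phi_{0,k}'|^2+\nu_k^2|\phi_{0,k}|^2+|\phi_{1,k}|^2\right)dy=\sum_\alpha\|F_\alpha\|_{L^2}^2 .
\end{equation}
Since $(\partial_y-\nu)C_0^\infty(\Rm)$ is dense in $L^2(\Rm)$, the map $\vec u\mapsto(F_\alpha)$ is unitary from $\E$ onto $L^2(\Rm;\ell^2)$.

Let $\Sym$ be the class of functions holomorphic near the half-plane $\operatorname{Re}z\ge0$ and bounded on it. Write $Z=-\partial_y$. For $m\in\Sym$, the operator $m(Z)$ on $L^2(\Rm)$ multiplies the Fourier transform $\int F(y)e^{zy}dy$, $z\in i\Rm$, by $m(z)$. The symbols we need are
\[
m_\mu(z)=\frac{\Gamma(\frac z2+\frac14)\,\Gamma(\frac z2+\frac34)}{\Gamma(\frac{z+1-\mu}2)\,\Gamma(\frac{z+1+\mu}2)},\qquad\mu\in\Rm .
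\]
By Stirling's formula $m_\mu(z)\to1$ as $z\to\infty$ in the half-plane, so $m_\mu\in\Sym$.

\begin{theorem}[Explicit formulas]\label{T1}
Every solution of \eqref{eq} with data in $\E$ has profiles $G_\pm$ satisfying \eqref{profile}, and hence \eqref{ER}. They obey
\begin{align}
e^{y/2}G_{\pm,k}(e^y)&=\tfrac12\left[m_{\nu_k}(Z)F_{1,k}\mp m_{\nu_k+1}(Z)F_{0,k}\right](y),\label{explicit}\\
G_{+,k}(s)&=-\sin(\pi\nu_k)\,G_{-,k}(-s)-\cos(\pi\nu_k)\,(\mathcal HG_{-,k})(-s).\label{scatter}
\end{align}
\end{theorem}

Formula \eqref{scatter} contains \eqref{LSWformula}. It is the time-domain form of the known scattering matrix of a cone; see Yang \cite{Ya}. What we use below is \eqref{explicit}. For $a=0$ it is related to the classical treatment of the Radon transform by the Mellin transform \cite{Na}.

For $\alpha=(j,k)$ put $\mu_\alpha=\nu_k+1-j$ and $\beta_\alpha=\operatorname{dist}(\mu_\alpha,2\mathbb Z)\in[0,1]$. Let $\K$ be the operator on $\E$ given on components by
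\[
F_\alpha\mapsto m_{\beta_\alpha}(Z)F_\alpha .
\]
It does not depend on $R$. Our main result is the following.

\begin{theorem}[Exterior energy identity]\label{T2}
For all $R\ge0$ and all $\vec u\in\E$,
\begin{equation}\label{identity}
E_R(\vec u)=\|\PR\K\vec u\|^2 .
\end{equation}
If $\vec u$ contains only the harmonics $\Phi_k$ with $k$ in a set $I$, and $\gamma=\sup_{k\in I}|\cos\pi\nu_k|$, then
\begin{equation}\label{general}
(1-\gamma)\|\PR\vec u\|^2\le E_R(\vec u)\le(1+\gamma)\|\PR\vec u\|^2 .
\end{equation}
Both constants are sharp for each $R$ and $I$. Finally, $P(0)=\{0\}$, and for $R>0$ we have $\vec u\in P(R)$ if and only if for all $j,k$
\begin{equation}\label{span}
u_{j,k}|_{r>R}\in\operatorname{Span}\{r^{2n-\kappa-\nu_k}:\ n\in\mathbb Z,\ 0\le2n<\nu_k-j\}.
\end{equation}
\end{theorem}

\begin{remark}
If $a=0$ and $d$ is odd, then $\beta_\alpha=1/2$ and $m_{1/2}=1$, so \eqref{identity} reduces to \eqref{odd}. For $a=0$ the description \eqref{span} is that of \cite{CL,LSWW}. For constant $a$ and radial data, Li-Miao-Zhao \cite{LMZ} proved a channel of energy estimate when $2\sqrt{\kappa^2+a}$ is an odd integer. By \eqref{general}, the radial bound $E_R\gtrsim\|\PR\vec u\|^2$ holds exactly when $\sqrt{\kappa^2+a}$ is not an integer. For constant $a$ and odd $d$ we have $\cos\pi\nu_k\to0$, so the non-radial bound holds exactly when no $\nu_k$ is an integer.
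\end{remark}

\paragraph{Applications in even dimensions} Now let $a=0$ and let $d$ be even. We split the data into a \emph{regular} and a \emph{degenerate} part:
\[
\ur=\frac{\vec u+\mathbf J\vec u}2,\quad\ud=\frac{\vec u-\mathbf J\vec u}2,\qquad\mathbf J\vec u(x)=(-1)^{d/2}\left(u_0(-x),-u_1(-x)\right).
\]
We also use an average of energy-preserving dilations,
\[
\A\vec u(x)=\frac12\int_1^\infty\left(\lambda^{d/2-1}u_0(\lambda x),\ \lambda^{d/2}u_1(\lambda x)\right)\frac{d\lambda}{\lambda^{3/2}} .
\]

\begin{theorem}[Sharp exterior energy estimates]\label{T3}
Let $d\ge2$ be even, $R\ge0$ and $\vec u\in\dot H^1\times L^2(\Rm^d)$. Then $E_R(\vec u)=E_R(\ur)+E_R(\ud)$, and
\begin{align}
\|\PR\ur\|^2&\le E_R(\ur)\le2\,\|\PR\ur\|^2,\label{reg}\\
\|\PR(1-\A)\ud\|^2&\le E_R(\ud)\le\frac{\pi^2}8\,\|\PR(1-\A)\ud\|^2.\label{deg}
\end{align}
All four constants are sharp for each $d$ and $R$.
\end{theorem}

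Each of the two parts radiates equally in the two time directions, since its wave satisfies $u(-x,-t)=\pm u(x,t)$. For radial data, $\ur$ is the half treated in \cite{CKS,LSW}, and the first inequality of \eqref{reg} is the estimate of \cite{LSW} with the same constant.

The next two results measure the loss in the degenerate half. The first applies in particular to all data supported in $|x|\le LR$.

\begin{proposition}\label{P1}
Let $d\ge2$ be even, $R>0$ and $L>1$. Let $C_L$ be the best constant such that $\|\PR\vec u\|\le C_LE_R(\vec u)^{1/2}$ for all $\vec u\in P(LR)$. Then
\[
\frac{2\sqrt2}{\pi^2}\ln L\le C_L\le1+\frac{2\sqrt2}{\pi^2}\ln L .
\]
\end{proposition}

For general data we must add the resonances to $P(R)$. If $R>0$, let $P^*(R)$ consist of the pairs with locally finite energy in $|x|>R$ that satisfy \eqref{span} with the endpoint $2n=\nu_k-j$ allowed. In $P^*(0)$ we allow only the endpoint terms. When $d=2$ and $j=\nu_k=0$, the endpoint term is $\ln r$. By scaling it suffices to consider $R=0$ and $R=1$. We write $\langle y\rangle=1+|y|$.

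\begin{proposition}[Optimal logarithmic loss]\label{P2}
Let $d\ge2$ be even and $R\in\{0,1\}$. For each $\vec u\in\dot H^1\times L^2$ there is $\vec q\in P^*(R)$ such that $\vec v=\vec u-\vec q$ satisfies
\[
\int_{|x|>R}\frac{|\nabla v_0|^2+|v_1|^2}{\langle\ln|x|\rangle^2}\,dx+\sup_{\rho>R}\int_{\rho<|x|<2\rho}\frac{|\nabla v_0|^2+|v_1|^2}{\langle\ln|x|\rangle}\,dx\le CE_R(\vec u),
\]
where $C$ is an absolute constant. The bound on either term becomes false if its integrand is multiplied by a function $\omega(|x|)\ge1$ that tends to infinity as $|x|\to\infty$.
\end{proposition}

\paragraph{Short-range potentials} Let $d\ge4$ be even, and let $V$ be real with $|V(x)|\lesssim(1+|x|)^{-2-\eps}$ for some $\eps>0$. We denote by $E_R^V$ the exterior energy for $\partial_t^2u-\Delta u+Vu=0$. Let $\X$ be the completion of $\E=\dot H^1\times L^2$ for the norm
\[
\|\vec u\|_\X^2=\|\ur\|^2+\|(1-\A)\ud\|^2+\int_{1<|x|<2}\left(|\nabla u_0|^2+|u_0|^2+|u_1|^2\right)dx .
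\]
Let $N_V(R)$ be the set of limits in $\X$ of sequences $\vec u_n\in\E$ with $E_R^V(\vec u_n)\to0$.

\begin{proposition}\label{P3}
For all $\vec u\in\E$ we have $E_R^V(\vec u)\simeq\operatorname{dist}_\X(\vec u,N_V(R))^2$, with constants depending on $d$, $V$ and $R\ge0$. The space $N_V(0)$ is infinite-dimensional.
\end{proposition}

We do not determine $N_V(R)$ in general, but the proposition has two concrete consequences. In dimension $6$ let $W=(1+|x|^2/24)^{-2}$ and $\Lambda W=2W+x\cdot\nabla W$. Let $\pi_S$ be the orthogonal projection of $\E$ onto $S=\operatorname{Span}\{(\Lambda W,0),(0,\Lambda W)\}$. Theorem 1.1 of \cite{CDKM} states that if $V=-2W$, $\vec u$ is radial and $\vec v=(1-\pi_S)\vec u$, then
\begin{equation}\label{CDKMest}
\|v_1\|_{L^2}^2+\sup_{\rho>0}\frac1{\langle\ln\rho\rangle^2}\int_{\rho<|x|<2\rho}|\nabla v_0|^2dx\lesssim E_0^V(\vec u).
\end{equation}

\begin{corollary}\label{C1}
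(a) In the setting of \eqref{CDKMest} we have $E_0^V(\vec u)\simeq\|\vec v\|_\X^2$. In particular, \eqref{CDKMest} holds with $\langle\ln\rho\rangle$ in place of $\langle\ln\rho\rangle^2$.

(b) No estimate of the form \eqref{CDKMest} holds for non-radial data. More precisely, for any even $d\ge4$, any $V$ as above, any positive function $\omega$ and any subspace $M\subset\E$ of finite codimension, the bound
\[
\sup_{\rho>0}\ \omega(\rho)\int_{\rho<|x|<2\rho}\left(|\nabla u_0|^2+|u_1|^2\right)dx\lesssim E_0^V(\vec u),\qquad\vec u\in M,
\]
is false.
\end{corollary}

\paragraph{Structure of this work} Sections 2 and 3 prove Theorems \ref{T1} and \ref{T2}. Section 4 treats free waves in even dimensions, and Section 5 treats short-range potentials. The appendix contains an elementary inequality.

\paragraph{Notations} We put $b=\ln R\in[-\infty,\infty)$ and write $\|h\|_b$ for the norm of $h$ in $L^2(b,\infty)$.

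\section{From Initial Data to Radiation Profiles}

In this section we prove Theorem \ref{T1}.

\subsection{The profiles}

For $\nu\ge0$ put $\delta_\nu=\pi\nu/2+\pi/4$ and
\[
\mathbf H_\nu A(r)=\int_0^\infty\!\sqrt{r\xi}\,J_\nu(r\xi)A(\xi)\,d\xi,\qquad
\mathbf C_\nu A(s)=\sqrt{\frac2\pi}\int_0^\infty\!\cos(s\xi-\delta_\nu)A(\xi)\,d\xi .
\]
The Hankel transform $\mathbf H_\nu$ is a unitary involution of $L^2(\Rm^+)$. It diagonalizes the Friedrichs extension of $-\partial_r^2+(\nu^2-\frac14)r^{-2}$; see for example \cite{BPST}. By Plancherel's theorem $\|\mathbf C_\nu A\|_{L^2(\Rm)}=\sqrt2\|A\|_{L^2(\Rm^+)}$.

Fix $k$, write $\nu=\nu_k$, and put $f_j(r)=r^{-1/2}F_{j,k}(\ln r)$, $A_0=\mathbf H_{\nu+1}f_0$ and $A_1=\mathbf H_\nu f_1$. We claim that \eqref{profile} holds with
\begin{equation}\label{GC}
G_{\pm,k}=\tfrac12\left(\mathbf C_\nu A_1\mp\mathbf C_{\nu+1}A_0\right).
\end{equation}
These functions satisfy $\|G_\pm\|_{L^2}\lesssim\|\vec u\|$. Moreover $\|\nabla_{t,x}u(t)\|_{L^2}\lesssim\|\vec u\|$, by conservation of energy and, when $a\ne0$, the Hardy inequality contained in \eqref{norm}. By density we may therefore assume that $u=r^{-(d-1)/2}w(r,t)\Phi_k(\theta)$ and $A_0,A_1\in C_0^\infty(0,\infty)$.

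The function $w$ solves $w_{tt}=w_{rr}-(\nu^2-\frac14)r^{-2}w$. Let $Dw=w_r-(\nu+\frac12)w/r$, so that $(Dw,w_t)=(f_0,f_1)$ at $t=0$. The identity $J_\nu'(x)-\nu J_\nu(x)/x=-J_{\nu+1}(x)$ gives $D\mathbf H_\nu=-\mathbf H_{\nu+1}\xi$. Hence
\begin{align*}
w&=\mathbf H_\nu\left[\xi^{-1}(A_1\sin t\xi-A_0\cos t\xi)\right],\\
w_t&=\mathbf H_\nu[A_0\sin t\xi+A_1\cos t\xi],\qquad Dw=\mathbf H_{\nu+1}[A_0\cos t\xi-A_1\sin t\xi].
\end{align*}
We insert $\sqrt xJ_\nu(x)=\sqrt{2/\pi}\cos(x-\delta_\nu)+O((1+x)^{-1})$, and the same expansion for $\nu+1$. The contribution of the error is $O((1+r)^{-1})$ uniformly in $t$. For each $r$ it tends to zero as $|t|\to\infty$, by the Riemann-Lebesgue lemma. Thus it tends to zero in $L^2(dr)$. The product formulas for sine and cosine now give, in $L^2(dr)$,
\begin{align*}
w_t&=G_{+,k}(r-t)+G_{-,k}(r+t)+o(1),\\
Dw&=-G_{+,k}(r-t)+G_{-,k}(r+t)+o(1).
\end{align*}
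As $t\to\pm\infty$ the term $G_{\mp,k}(r\pm t)$ tends to zero in $L^2(\Rm^+)$. Finally,
\[
r^{\frac{d-1}2}\nabla u=(Dw)\Phi_k\theta+\frac wr\left[(\nu-\kappa)\Phi_k\theta+\nabla_\theta\Phi_k\right].
\]
If $\nu=0$, then $d=2$, $a=0$ and the bracket vanishes. If $\nu>0$, then $|w|/r\lesssim\min(r^{\nu-1/2},r^{-1})$ and $w\to0$ pointwise, so $w/r\to0$ in $L^2(dr)$. This proves the claim.

The Hilbert transform sends $\cos(s\xi-\delta)$ to $\sin(s\xi-\delta)$ when $\xi>0$. Expanding $\cos((s\xi+\delta_\nu)-2\delta_\nu)$, we obtain
\[
\mathbf C_\nu A(s)=-\sin(\pi\nu)\,\mathbf C_\nu A(-s)-\cos(\pi\nu)\,(\mathcal H\mathbf C_\nu A)(-s).
\]
Both coefficients change sign when $\nu$ is replaced by $\nu+1$. Thus \eqref{GC} implies \eqref{scatter}.

\subsection{The symbol}

For $z\in i\Rm$ let $\mathcal Mf(z)=\int_0^\infty f(r)r^{z-1/2}dr$. This is the Fourier transform of $e^{y/2}f(e^y)$. We use two classical improper integrals \cite[(10.22.43), (5.9.6), (5.9.7)]{DLMF}:
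\[
\mathcal M[\sqrt xJ_\nu(x)](z)=2^z\frac{\Gamma(\frac{\nu+1+z}2)}{\Gamma(\frac{\nu+1-z}2)},\qquad
\mathcal M[\cos(x-\delta_\nu)](z)=\Gamma(z+\tfrac12)\cos\frac{\pi(z-\nu)}2 .
\]
Let $K$ be either kernel and let $A\in C_0^\infty(0,\infty)$. Applying Fubini's theorem on $0<r<X$ and letting $X\to\infty$, we find that $\int K(r\xi)A(\xi)d\xi$ has Mellin transform $\mathcal MK(z)\,\mathcal MA(-z)$. The reflection and duplication formulas read
\begin{gather*}
\Gamma(\tfrac{\nu+1-z}2)\cos\tfrac{\pi(z-\nu)}2=\pi/\Gamma(\tfrac{z+1-\nu}2),\\
\sqrt{2\pi}\,2^{-z}\,\Gamma(z+\tfrac12)=\Gamma(\tfrac z2+\tfrac14)\Gamma(\tfrac z2+\tfrac34).
\end{gather*}
They give $\mathcal M(\mathbf C_\nu A)=m_\nu\,\mathcal M(\mathbf H_\nu A)$. By density this holds for all $A\in L^2(\Rm^+)$. Applying it to both terms of \eqref{GC} proves \eqref{explicit}.\qed

\section{Exterior Energy Identity}

We begin with the factorization of the symbol.

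\begin{lemma}\label{symbol}
Let $\mu\ge0$ and $\beta=\operatorname{dist}(\mu,2\mathbb Z)$.
\begin{itemize}
\item[(a)] $|m_\mu(i\tau)|^2=1+\cos(\pi\mu)/\cosh(\pi\tau)$ for $\tau\in\Rm$.
\item[(b)] $m_\mu=B_\mu m_\beta$, where $B_\mu(z)=\prod\frac{z-c_n}{z+c_n}$ and the product runs over the positive numbers among $c_n=\mu-1-2n$, $n\ge0$.
\item[(c)] If $\beta<1$, then $1/m_\beta\in\Sym$. For every $c>0$, the functions $\frac z{(z+c)m_\beta(z)}$ and $\frac{z+c}z\,m_1(z)$ belong to $\Sym$.
\end{itemize}
\end{lemma}
\begin{proof}
The reflection formula gives
\[
m_\mu(z)m_\mu(-z)=\frac{\cos\frac{\pi(z-\mu)}2\cos\frac{\pi(z+\mu)}2}{\sin(\frac\pi4+\frac{\pi z}2)\sin(\frac\pi4-\frac{\pi z}2)}=\frac{\cos\pi z+\cos\pi\mu}{\cos\pi z},
\]
which proves (a). From $\Gamma(x+1)=x\Gamma(x)$ we get $m_\mu=\frac{z-(\mu-1)}{z+(\mu-1)}m_{\mu-2}$. We iterate until the index lies in $(-1,1]$ and use $m_{-\beta}=m_\beta$. This proves (b). The zeros of $m_\beta$ are among the points $-1\pm\beta-2n$, $n\geq 0$. So $m_\beta$ has no zero in $\operatorname{Re}z\ge0$, except for a simple zero at $0$ when $\beta=1$. Since $m_\beta\to1$ at infinity, (c) follows.
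\end{proof}

The next lemma transfers inequalities between symbols to a half-line.

\begin{lemma}\label{half}
Let $m,n\in\Sym$ and $b\in[-\infty,\infty)$. Consider the inequality
\begin{equation}\label{compare}
\|m(Z)h\|_b\le C\|n(Z)h\|_b\qquad\hbox{for all }h\in L^2(\Rm).
\end{equation}
\begin{itemize}
\item[(a)] If $m/n\in\Sym$ and $|m|\le C|n|$ on $i\Rm$, then \eqref{compare} holds.
\item[(b)] If \eqref{compare} holds, then $|m|\le C|n|$ on $i\Rm$.
\item[(c)] For $\beta\in[0,1]$, we have $\|m_\beta(Z)h\|_b=0$ if and only if $\|h\|_b=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p=m/n$ and $g=n(Z)h$. By the Paley-Wiener theorem, $p(Z)$ preserves the space of functions vanishing on $(b,\infty)$. Therefore $\|p(Z)g\|_b=\|p(Z)(1_{y>b}\,g)\|_b\le C\|g\|_b$, which is (a).

For (b), translate $h$ to the right by an amount tending to infinity. This gives \eqref{compare} with $b=-\infty$, and Plancherel's theorem concludes.

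In (c), the ``if'' part follows from (a). Suppose that $\|m_\beta(Z)h\|_b=0$. By (a) and Lemma \ref{symbol}(c), $\|Z(Z+c)^{-1}h\|_b=0$ for all $c>0$. As $c\to0$ we have $Z(Z+c)^{-1}h\to h$ in $L^2$, so $\|h\|_b=0$.
\end{proof}

\paragraph{Proof of Theorem \ref{T2}} By Lemma \ref{symbol}(a), $\K$ is bounded. Define
\[
\U\vec u=(h_\alpha)_\alpha,\qquad h_\alpha=B_{\mu_\alpha}(Z)F_\alpha .
\]
Since $|B_\mu|=1$ on $i\Rm$, the map $\U$ is unitary from $\E$ onto $L^2(\Rm;\ell^2)$. We substitute \eqref{explicit} into \eqref{ER}. The cross terms cancel between the two time directions, and Lemma \ref{symbol}(b) gives
\begin{equation}\label{Eh}
E_R(\vec u)=\sum_\alpha\|m_{\mu_\alpha}(Z)F_\alpha\|_b^2=\sum_\alpha\|m_{\beta_\alpha}(Z)h_\alpha\|_b^2=\|\U\K\vec u\|_b^2 .
\end{equation}
By Lemma \ref{half}(c), $\U$ maps $P(R)$ onto the space of all functions vanishing on $(b,\infty)$. In particular $P(0)=\{0\}$, and for every $\vec u\in\E$
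\begin{equation}\label{Ph}
\|\PR\vec u\|^2=\|\U\vec u\|_b^2=\sum_\alpha\|h_\alpha\|_b^2 .
\end{equation}
Applying \eqref{Ph} to $\K\vec u$ and comparing with \eqref{Eh} proves \eqref{identity}. We also see that $\PR$ acts on each component separately.

For $\alpha=(0,k)$ and $\alpha=(1,k)$, the function $|m_{\beta_\alpha}(i\tau)|^2$ equals $1-\cos(\pi\nu_k)/\cosh(\pi\tau)$ and $1+\cos(\pi\nu_k)/\cosh(\pi\tau)$ respectively. The infimum of these values over $\tau$ and $k\in I$ is $1-\gamma$, and the supremum is $1+\gamma$. If $\gamma<1$, then $1/m_{\beta_\alpha}\in\Sym$ for all the components present. Thus \eqref{general} follows from \eqref{Eh}, \eqref{Ph} and Lemma \ref{half}(a). Sharpness follows from Lemma \ref{half}(b).

It remains to prove \eqref{span}. Let $c_n$ be the zeros of $B_{\mu_\alpha}$, that is, the positive numbers $\nu_k-j-2n$. In the sense of distributions,
\[
\prod(Z+c_n)\,h_\alpha=\prod(Z-c_n)\,F_\alpha .
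\]
If $h_\alpha=0$ on $(b,\infty)$, then $F_\alpha$ is a combination of the $e^{-c_ny}$ there. Conversely, if $F_\alpha$ is such a combination on $(b,\infty)$, then $h_\alpha$ is a square integrable combination of the $e^{c_ny}$ on this interval, so it vanishes there.

For $j=1$ this condition on $F_\alpha$ is \eqref{span}. For $j=0$ and $\nu_k>0$ we have $\phi_\alpha\in L^2$ and $F_\alpha=\phi_\alpha'-\nu_k\phi_\alpha$. So $F_\alpha$ is a combination of the $e^{-c_ny}$ on $(b,\infty)$ exactly when $\phi_\alpha$ is, which is again \eqref{span}. For $j=\nu_k=0$ the condition says that $u_{0,k}$ is constant for $r>R$, which is \eqref{span} modulo constants.\qed

\section{Exterior Energy Estimates in Even Dimensions}

Here $a=0$ and $d$ is even, so each $\mu_\alpha=\ell+d/2-j$ is an integer. Since $\Phi_k(-\theta)=(-1)^\ell\Phi_k(\theta)$, the map $\mathbf J$ multiplies $F_\alpha$ by $(-1)^{\mu_\alpha}$. Thus $\ur$ consists of the components with $\beta_\alpha=0$, and $\ud$ of those with $\beta_\alpha=1$. Lemma \ref{symbol}(a) and Lemma \ref{elementary} of the appendix show that on $i\Rm$
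\begin{equation}\label{chain}
\left|\frac z{z+1/2}\right|^2\le\left|\frac z{z+\sqrt2/\pi}\right|^2\le|m_1(z)|^2\le\frac{\pi^2}8\left|\frac z{z+1/2}\right|^2\le\frac{\pi^2}2|z|^2 .
\end{equation}
In particular,
\begin{equation}\label{slow}
E_R(\ud)\le E_0(\ud)\le\frac{\pi^2}2\sum_{\beta_\alpha=1}\|F_\alpha'\|_{L^2}^2 .
\end{equation}

\subsection{Sharp constants}

\paragraph{Proof of Theorem \ref{T3}} The splitting of $E_R$ is clear from \eqref{Eh}. Both $m_0$ and $1/m_0$ lie in $\Sym$, and $|m_0|^2$ has infimum $1$ and supremum $2$ on $i\Rm$. So \eqref{reg} and its sharpness follow from \eqref{Eh}, \eqref{Ph} and Lemma \ref{half}.

Dilation by $\lambda=e^\sigma$ replaces $F_\alpha(y)$ by $F_\alpha(y+\sigma)$. Hence $\A$ acts on each component as $\frac12\int_0^\infty e^{-\sigma/2}e^{-\sigma Z}d\sigma=(2Z+1)^{-1}$. By \eqref{Ph},
\[
\|\PR(1-\A)\ud\|^2=\sum_{\beta_\alpha=1}\|n(Z)h_\alpha\|_b^2,\qquad n(z)=\frac z{z+1/2}.
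\]
Both $m_1/n$ and $n/m_1$ lie in $\Sym$, by Lemma \ref{symbol}(c). By \eqref{chain}, $1\le|m_1/n|^2\le\pi^2/8$ on $i\Rm$, and these two values are the limits at infinity and at $0$. Lemma \ref{half} gives \eqref{deg} and its sharpness.\qed

\paragraph{Proof of Proposition \ref{P1}} Put $T=\ln L$ and $c=\sqrt2/\pi$. The condition $\vec u\in P(LR)$ means that every $h_\alpha$ vanishes for $y>b+T$. Then $g_\alpha=Z(Z+c)^{-1}h_\alpha$ also vanishes there, and $(h_\alpha-g_\alpha)'=-cg_\alpha$. Hence
\[
h_\alpha(y)=g_\alpha(y)+c\int_y^{b+T}g_\alpha .
\]
The integration operator on an interval of length $T$ has norm $2T/\pi$ in $L^2$. We combine this with \eqref{chain}, the bound $|m_0|\ge1$ and Lemma \ref{half}(a):
\[
\|h_\alpha\|_b\le(1+2cT/\pi)\|g_\alpha\|_b\le(1+2cT/\pi)\|m_{\beta_\alpha}(Z)h_\alpha\|_b .
\]
Summing the squares gives the upper bound.

For the lower bound take a single degenerate component. Choose $h\in H^1(\Rm)$ equal to $\cos(\pi(y-b)/(2T))$ on $[b,b+T]$ and to $0$ for $y>b+T$. Lemma \ref{half}(a), applied to the symbol $m_1(z)/z$ and the function $h'$, gives
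\[
\|m_1(Z)h\|_b\le\frac\pi{\sqrt2}\|h'\|_b=\frac{\pi^2}{2\sqrt2\,T}\|h\|_b .
\]
This finishes the proof.\qed

\subsection{The logarithmic loss}

We now prove Proposition \ref{P2}. For any pair $\vec v$, write $\phi_\alpha[\vec v]$ for its functions $\phi_\alpha$, and put
\[
\Psi[\vec v](y)=\left(\phi_{0,k}',\ \nu_k\phi_{0,k},\ \phi_{1,k}\right)_k\in\ell^2 .
\]
By \eqref{norm}, $\|\vec v\|^2=\int|\Psi[\vec v]|^2dy$. Since $\kappa\le\nu_k$, we also have for $r=e^y$
\begin{equation}\label{density}
r^d\!\int_{\Sp}\left(|\nabla v_0|^2+|v_1|^2\right)d\theta=|\Psi[\vec v]|^2-2\kappa\operatorname{Re}\sum_k\phi_{0,k}'\overline{\phi_{0,k}}\le2|\Psi[\vec v](y)|^2 .
\end{equation}

\paragraph{Construction of $\vec q$} Write $(1-\A)\ud=\vec p+\vec g$ with $\vec p\in P(R)$ and $\vec g\perp P(R)$. Both pairs are degenerate. Define $\vec e$, $\vec v$ and $\vec q$ by
\[
\phi_\alpha[\vec e\,](y)=\phi_\alpha[\vec g](y)-\frac12\int_0^y\phi_\alpha[\vec g],\qquad\vec v=\vec e+\PR\ur,\qquad\vec q=\vec u-\vec v .
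\]
For the exceptional component $j=\nu_k=0$ in dimension $2$, read $\phi_\alpha'$ in place of $\phi_\alpha$ throughout this construction.

Since $\A$ acts as $(2Z+1)^{-1}$, we have $\phi_\alpha[\A\ud]'=-\frac12\phi_\alpha[\vec p+\vec g]$. Therefore, for degenerate $\alpha$,
\begin{equation}\label{q}
\phi_\alpha[\vec q\,](y)=\phi_\alpha[\vec p\,](y)-\frac12\int_0^y\phi_\alpha[\vec p\,]+\phi_\alpha[\A\ud](0).
\end{equation}
If $R=1$, then on $y>0$ this is a combination of the exponentials $e^{-c_ny}$ and a constant. The constant is the endpoint term in \eqref{span}, which is present because $\mu_\alpha$ is odd. If $R=0$, then $\vec p=0$ and only the constant remains. The regular part of $\vec q$ lies in $P(R)$. The next step shows that $\vec q$ has locally finite energy, so $\vec q\in P^*(R)$.

\paragraph{The estimate} Let $\eta=|\Psi[\vec g]|+|\Psi[\PR\ur]|$. Theorem \ref{T3} gives $\|\eta\|_{L^2}^2\le2E_R(\vec u)$. Every nonzero $\nu_k$ is at least $1$, so the definition of $\vec e$ and Minkowski's inequality give
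\[
|\Psi[\vec v](y)|\le\frac32\eta(y)+\frac12\left|\int_0^y\eta\right| .
\]
We use Hardy's inequality $\|y^{-1}\int_0^y\eta\|_{L^2}\le2\|\eta\|_{L^2}$ and the bound $|\int_0^y\eta|^2\le|y|\,\|\eta\|_{L^2}^2$. They yield, with an absolute constant,
\begin{equation}\label{weighted}
[\vec v]^2:=\int_\Rm\frac{|\Psi[\vec v]|^2}{\langle y\rangle^2}\,dy+\sup_{y\in\Rm}\frac1{\langle y\rangle}\int_{y-1}^{y+1}|\Psi[\vec v]|^2\le CE_R(\vec u).
\end{equation}
By \eqref{density} this implies the stated inequality.

\paragraph{Optimality} Fix a degenerate component $\alpha=(1,k)$ and a function $\psi\in C_0^\infty(1,4)$ equal to $1$ on $[2,3]$. Let $\vec u_N$ have the single component $\phi_\alpha=\sqrt N\psi(y/N)$. By \eqref{slow}, $E_R(\vec u_N)$ is bounded.

Suppose that one of the two bounds holds with the extra factor $\omega$, for some $\vec q_N\in P^*(R)$. Since $\phi_\alpha[\vec u_N]=0$ on $(0,1)$, the functions $\phi_\alpha[\vec q_N]$ are bounded in $L^2(0,1)$. On $y>0$ they lie in a fixed finite-dimensional space of bounded analytic functions, so they are uniformly bounded there. For large $N$ we thus have $|\phi_\alpha[\vec u_N-\vec q_N]|\ge\sqrt N/2$ on $[2N,3N]$. Each of the two weighted terms is then at least a constant times $\inf_{r\ge e^{2N}}\omega(r)$. This tends to infinity, a contradiction.\qed

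\section{Short-range Potentials}

In this section $d\ge4$ is even. Then $\nu_k\ge1$, and $|\Psi[\vec u]|^2$ is comparable to $r^d\int(|\nabla u_0|^2+r^{-2}|u_0|^2+|u_1|^2)d\theta$. For $\vec q\in P^*(0)$ the vector $\Psi[\vec q\,]$ is constant. Its length makes $P^*(0)$ an infinite-dimensional Hilbert space. Let $\mathbf Q\vec u\in P^*(0)$ be the pair $\vec q$ constructed above for $R=0$. By \eqref{q}, $\phi_\alpha[\mathbf Q\vec u]=\phi_\alpha[\A\ud](0)$.

\begin{lemma}\label{Xlemma}
We have $[\vec u]\lesssim\|\vec u\|_\X$, and $\X$ embeds injectively in the space of pairs with $[\vec u]<\infty$. The map $\vec u\mapsto(\U\K\vec u,\mathbf Q\vec u)$ extends to an isomorphism from $\X$ onto $L^2(\Rm;\ell^2)\times P^*(0)$.
\end{lemma}
\begin{proof}
By \eqref{weighted}, $[\vec u-\mathbf Q\vec u]^2\lesssim E_0(\vec u)$. Together with Theorem \ref{T3} and \eqref{Eh}, this gives
\[
\|\vec u\|_\X^2\simeq E_0(\vec u)+\int_0^{\ln2}|\Psi[\vec u]|^2dy\simeq\|\U\K\vec u\|_{L^2}^2+|\Psi[\mathbf Q\vec u]|^2\gtrsim[\vec u]^2 .
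\]
The operators $\mathbf J$ and $\A$ act boundedly on $\Psi$ in $L^2(\langle y\rangle^{-2}dy)$. So if a Cauchy sequence in $\X$ satisfies $[\vec u_n]\to0$, the limits in $\E$ of $\ur_n$ and $(1-\A)\ud_n$ vanish, and $\|\vec u_n\|_\X\to0$. This proves injectivity.

It remains to show that the range of $(\U\K,\mathbf Q)$ is dense. Let $\vec q\in P^*(0)$, and put $\vec u_N=\chi(N^{-1}\ln|x|)\vec q$ with $\chi\in C_0^\infty(\Rm)$ and $\chi(0)=1$. Then $\mathbf Q\vec u_N\to\vec q$, and $E_0(\vec u_N)=O(1/N)$ by \eqref{slow}. Thus the closure of the range contains $\{0\}\times P^*(0)$. Finally, $\U\K$ has dense range because $m_\beta\ne0$ almost everywhere on $i\Rm$.
\end{proof}

Put $\tilde V=V1_{|x|>|t|}$. Hardy's inequality gives
\begin{equation}\label{Vhardy}
\|\tilde V(t)f\|_{L^2}\lesssim\langle t\rangle^{-1-\eps}\|\nabla f\|_{L^2}.
\end{equation}

\begin{lemma}\label{compact}
The map $\mathbf L\vec u=\tilde V\,\mathbf S_L\vec u$ extends to a compact operator from $\X$ to $L_t^1L_x^2$.
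\end{lemma}
\begin{proof}
First, $\mathbf L$ is compact on $\E$. Indeed, if $\vec u_n\rightharpoonup0$, then $\|\mathbf L\vec u_n(t)\|_{L^2}\to0$ for each $t$, by Rellich's theorem and Hardy's inequality. By \eqref{Vhardy}, dominated convergence applies in $t$.

Let $\chi_n(x)=\chi_0(e^{-n}x)$, $n\in\mathbb Z$, be a smooth radial partition of unity, with $\chi_n$ supported in $e^{n-1}\le|x|\le e^{n+1}$. Lemma \ref{Xlemma} gives $\|\chi_n\vec u\|\lesssim\langle n\rangle^{1/2}\|\vec u\|_\X$. The wave $v=\mathbf S_L(\chi_n\vec u)$ is supported in $e^{n-1}-|t|\le|x|\le e^{n+1}+|t|$.

If $n\ge0$, then $|x|\gtrsim e^n+|t|$ on the support of $\tilde Vv$. Hardy's inequality gives $\|\tilde Vv\|_{L^1L^2}\lesssim e^{-\eps n}\|\chi_n\vec u\|$. If $n<0$, we integrate $v_r$ inward from $r=|t|+e^{n+1}$. Since $r^{d-1}$ is increasing, we get $\|v(t)\|_{L^2(|x|>|t|)}\le e^{n+1}\|\nabla v(t)\|_{L^2}$. Hence $\|\tilde Vv\|_{L^1L^2}\lesssim e^n\|\chi_n\vec u\|$.

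So the series of compact operators $\sum_n\mathbf L\chi_n$ converges in norm on $\X$. It agrees with $\mathbf L$ on $\E$.
\end{proof}

\paragraph{Proof of Proposition \ref{P3}} By finite speed of propagation, replacing $V$ by $\tilde V$ does not change the solution in $|x|>|t|$. Consider $\partial_t^2u-\Delta u+\tilde Vu=f$ with data $\vec u$. By \eqref{Vhardy} and Gronwall's inequality, $\|\tilde Vu\|_{L^1L^2}\lesssim\|\vec u\|+\|f\|_{L^1L^2}$. So $u$ scatters to a free wave in each time direction, and its profiles $G_\pm$ depend boundedly on $(\vec u,f)$.

Regard $\sqrt2(G_+,G_-)$ as an element of $\mathcal Y=L^2((R,\infty)\times\Sp)^2$, and write it as $\mathbf R_V\vec u+\mathbf Bf$. Then $E_R^V(\vec u)=\|\mathbf R_V\vec u\|_{\mathcal Y}^2$. The free wave solves the equation with $f=\mathbf L\vec u$, so
\[
\mathbf R_V=\mathbf R_0-\mathbf B\mathbf L .
\]
By \eqref{explicit}, $\mathbf R_0$ equals $1_{y>b}\U\K$ up to a unitary map from $L^2((b,\infty);\ell^2)$ onto $\mathcal Y$. By Lemma \ref{Xlemma} it extends to a surjection $\X\to\mathcal Y$ with infinite-dimensional kernel. That is, it is semi-Fredholm of index $+\infty$.

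Compact perturbations preserve the semi-Fredholm property and the index \cite[Theorem IV.5.26]{Ka}. By Lemma \ref{compact}, $\mathbf R_V$ therefore extends to a bounded operator on $\X$ with closed range and infinite-dimensional kernel. This kernel is $N_V(R)$, and the open mapping theorem finishes the proof.\qed

\paragraph{Proof of Corollary \ref{C1}} We first note that an element $\vec q\in\X$ with $\nabla q_0=0$ and $q_1=0$ is zero, because $[\vec q\,]<\infty$.

(a) The solutions $\Lambda W$ and $t\Lambda W$ have no exterior energy, so $S\subset N_V(0)$. Both $\Lambda W$ and $\nabla\Lambda W$ are $O((1+|x|)^{-4})$, so $\pi_S$ is bounded on $\X$ by Lemma \ref{Xlemma}. Let $\vec q\in N_V(0)$ be radial, and approximate it in $\X$ by radial data $\vec u_n\in\E$. Then $E_0^V(\vec u_n)\to0$, and \eqref{CDKMest} gives $(1-\pi_S)\vec q=0$. So the radial part of $N_V(0)$ is $S$.

Rotations act unitarily on $\X$ and preserve $N_V(0)$. For radial $\vec u$ it follows that
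\[
\operatorname{dist}_\X(\vec u,N_V(0))=\operatorname{dist}_\X(\vec u,S)\simeq\|(1-\pi_S)\vec u\|_\X .
\]
Proposition \ref{P3} gives the first assertion. The second follows from $[\vec v]\lesssim\|\vec v\|_\X$.

(b) The closure of $M$ in $\X$ has finite codimension, so it contains a nonzero element $\vec q$ of the infinite-dimensional space $N_V(0)$. Take $\vec u_n\in M$ converging to $\vec q$ in $\X$. Then $E_0^V(\vec u_n)\to0$, while on some annulus $\rho<|x|<2\rho$ the energy of $\vec u_n$ has a positive limit.\qed

\section{Appendix}

We prove the inequalities used in \eqref{chain}, where $z=ix/\pi$.

\begin{lemma}\label{elementary}
Let $B=\pi^2/4$. For all real $x$,
\[
\frac{x^2}{x^2+B}\le\frac{x^2}{x^2+2}\le1-\frac1{\cosh x}\le\frac B2\cdot\frac{x^2}{x^2+B}\le\frac{x^2}2 .
\]
\end{lemma}
\begin{proof}
The first and last inequalities are clear, and the second is $\cosh x\ge1+x^2/2$. The third is equivalent to
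\[
(\cosh x-1)(x^2+B)\le\frac B2x^2\cosh x .
\]
We compare Taylor coefficients. Those of $x^2$ are equal. For $x^{2n}$ with $n\ge2$ we need $1+\frac B{2n(2n-1)}\le\frac B2$. The worst case is $n=2$, which requires $\pi^2\ge48/5$, and this is true.
\end{proof}

\end{document}
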